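# Computing spacetime to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principle of spacetime complexity holds that gravitational dynamics results from optimized quantum computation. Its main support has been a derivation of the linearized field equations from a first law for the volume of maximal slices. We prove that this first law is equivalent to the nonlinear Einstein equations, with scalar matter, to all orders in perturbation theory about anti-de Sitter space and in every bulk dimension $d+1\ge3$. We work at a finite radial cutoff, with states prepared in real time. For geometries that depend analytically on the perturbation parameter, the equations hold exactly. A new ingredient is needed even at linear order: we show by counterexample that the constant time slices of all Lorentz frames do not suffice. Bent slices do, because the response of the volume to bending contains the X-ray transform along spacelike geodesics.

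---

A program is usually certified by testing. One feeds it a family of inputs and compares each output with a specification. The certificate is only as good as the family, since an error to which no input is sensitive goes unnoticed. Attempts to obtain gravity from quantum information follow the same logic. A candidate spacetime is asked to reproduce a list of properties of a quantum system, in the hope that only solutions of Einstein's equations will pass. In this essay we exhibit a family of tests, all concerning complexity, which detects any violation of the nonlinear equations at any finite order in perturbation theory.

The setting is the AdS/CFT correspondence, where the complexity of a boundary state is conjectured to be the volume $V$ of a maximal bulk slice [1]. Belin, Lewkowycz and Sárosi showed that, on solutions of Einstein's equations, $V$ generates a flow called the 'new York' deformation $\delta_Y$, and that the symplectic form can be evaluated on the boundary [2]. This gives a first law of complexity,

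$$\delta V=\Omega_{\rm bdry}(\delta_Y,\delta).\tag{1}$$

Pedraza, Russo, Svesko and Weller-Davies reversed the logic [3–5]. They argued that (1), imposed in all Lorentz frames, implies the linearized Einstein equations about the vacuum. The linearized argument was later extended to higher-derivative and semiclassical theories [6], and recent work studies the boundary cost functions behind (1) [7]. The nonlinear equations were expected to follow [3,4], by analogy with entanglement, where there is a second-order derivation [8] and an argument about general backgrounds [9]. To our knowledge, (1) has not been taken beyond linear order.

There is also a gap at linear order. Stokes' theorem turns (1) into the vanishing of one integral per slice, whereas the argument of [3,4] proceeds from the vanishing of the integrand. We will see that this step fails for the slices used there. Bending the slices solves both problems:

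*A perturbation of AdS obeys the first law of complexity through order $N$, on all maximal slices near those of constant time, if and only if it solves Einstein's equations through order $N$.*

To make this precise, set the AdS radius and $16\pi G_N$ to one, and let $d\ge2$. The vacuum metric is

$$g_0=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\Omega_{d-1}^2 .$$

We regulate the volume by working in the cylinder $M=\{\rho\le\rho_c,\ t<t_f\}$, with timelike boundary $B=\{\rho=\rho_c\}$. The cutoff $\rho_c$ and the final time $t_f\le\infty$ are arbitrary. The fields $\Phi=(g,\phi)$ are a metric and any number of scalars, possibly none. Consider the action

$$I=\int\sqrt{-g}\,\Big(R+d(d-1)-\tfrac12(\nabla\phi)^2-U(\phi)\Big),\qquad U(0)=U'(0)=0 .$$

The bulk term of $\delta I$ is $-\int\mathcal E\cdot\delta\Phi$, where $\mathcal E=(\sqrt{-g}\,E^{\mu\nu},\mathcal E_\phi)$ and

$$E_{\mu\nu}=G_{\mu\nu}-\tfrac12d(d-1)g_{\mu\nu}-\tfrac12T_{\mu\nu}.$$

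We write $\mathcal L$ for the linearization of $\mathcal E$.

Our candidate spacetimes form a smooth family $\Phi_\epsilon$ on $M$. It equals the vacuum $(g_0,0)$ when $\epsilon=0$, and also for $t\le0$. Thus the vacuum is the reference state, and target states are prepared by sources switched on at $t=0$. We assume the scalar equations $\mathcal E_\phi=0$. *No field equation is assumed for the metric.*

The sources $\lambda$ are the induced metric $\gamma_{ij}$ and the scalars on $B$. Their one-point functions are the Brown–York momenta [10],

$$\Pi=-\sqrt{-\gamma}\,\big(\mathcal K^{ij}-\mathcal K\gamma^{ij},\ \nu\cdot\nabla\phi\big),$$

where $\nu$ is the outward normal and $\mathcal K_{ij}$ the extrinsic curvature of $B$. For the state on a spacelike cut $\sigma\subset B$, the real-time counterpart of the boundary symplectic form of [2] is

$$\Omega_{\rm bdry}(\delta_1,\delta_2)=\int_{B\text{ before }\sigma}\big(\delta_1\lambda\cdot\delta_2\Pi-\delta_2\lambda\cdot\delta_1\Pi\big).\tag{2}$$

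Let $\mathcal U$ be a set of cuts that is open in the smooth topology and contains all cuts of constant $t$. It may be arbitrarily thin. On a maximal slice of the vacuum, the Jacobi operator $-\Delta+K_{ab}K^{ab}+d$ is positive with Dirichlet conditions. So, for thin $\mathcal U$ and small $\epsilon$, the implicit function theorem attaches to each $\sigma\in\mathcal U$ a maximal slice $\Sigma$, depending smoothly on $\sigma$ and $\epsilon$. We denote its volume by $V$, its future normal by $n$, its metric by $h_{ab}$, its extrinsic curvature by $K_{ab}$, and its past in $M$ by $W$.

A *new York deformation* is a smooth variation $k=\delta_Y\Phi$ on $W$ which satisfies, on $\Sigma$,

$$k=0,\qquad \nabla_nk_{ab}=-\frac{h_{ab}}{d-1},\qquad \nabla_nk_\phi=0 .\tag{3}$$

It changes only $K_{ab}$, by a constant multiple of $h_{ab}$. By the Gauss–Codazzi equations, this preserves the momentum constraint and changes the Hamiltonian constraint by a multiple of ${\rm tr}\,K=0$. Hence, on any background,

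$$(\mathcal Lk)^{\mu\nu}n_\nu=0\quad\text{on }\Sigma .\tag{4}$$

The first law is controlled by an off-shell identity of covariant phase space type [11]. With the Gibbons–Hawking and corner terms included [10], the action of $W$ varies as

$$\delta I=-\int_W\mathcal E\cdot\delta\Phi+\int_\Sigma\pi\cdot\delta\Phi+\int_B\Pi\cdot\delta\lambda+\text{corner},$$

where $\pi^{ab}=\sqrt h\,(K^{ab}-Kh^{ab})$. Take $\delta=\partial_\epsilon$, vary again with $\delta_Y$, and antisymmetrize. The far past does not contribute, because $\delta\Phi=0$ there. The corner term pairs variations of the area element of $\sigma$ and of the angle between $\Sigma$ and $B$, and it drops out because $k=0$ on $\sigma$. By (3), $\delta_Y\pi^{ab}=\frac12\sqrt h\,h^{ab}$, so the term on $\Sigma$ is the change in volume of the fixed slice. Since $\Sigma$ is maximal, this equals $dV/d\epsilon$. Therefore

$$\frac{dV}{d\epsilon}-\Omega_{\rm bdry}(k,\partial_\epsilon\Phi)=\int_W\big(\mathcal Lk\cdot\partial_\epsilon\Phi-\partial_\epsilon\mathcal E\cdot k\big).\tag{5}$$

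In (1), $\delta_Y$ is meant to be on shell. The equation $\mathcal Lk=0$ is generally inconsistent on an off-shell background, so demanding it exactly would prejudge the result. We instead ask that the law be as accurate as the deformation:

*The first law holds at order $N$ on $\sigma$ if the left side of (5) is $O(\epsilon^N)$ for every smooth family of new York deformations with $\mathcal L_\epsilon k_\epsilon=O(\epsilon^N)$.*

The case $N=1$ is the linearized law. No boundary condition is placed on $k$ at $B$, so many $k$ obey (3). They are different source deformations producing the same change of the final state, and the law is required of each. As in [3], the operator $\mathcal L$ enters through the definition of $\delta_Y$. Nothing is assumed about how $\Pi$ depends on $\lambda$.

**Theorem 1.** *For each $N\ge1$ the following are equivalent.*

*(a) The first law holds at orders $1,\dots,N$ on every cut in $\mathcal U$.*

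*(b) $E_{\mu\nu}[\Phi_\epsilon]=O(\epsilon^{N+1})$ throughout $M$.*

*Suppose further that the law holds at all orders, and that the fields and their first two derivatives are pointwise analytic in $\epsilon$ on an interval containing $0$. Then Einstein's equations hold exactly on that interval.*

Before proving this, we explain why an open set of cuts appears. From now on, derivatives and traces refer to $g_0$ unless stated otherwise. The metric part of $\mathcal L_0$, with the density factor removed, is

$$\mathcal L_0\kappa=\mathcal D\kappa+\overline{\nabla_{(\mu}C_{\nu)}},\qquad \mathcal D\kappa=\overline{-\tfrac12\Box\kappa-\kappa+g_0\,{\rm tr}\,\kappa},\qquad C_\nu=\nabla^\mu\bar\kappa_{\mu\nu},\tag{6}$$

where $\bar A=A-\frac12g_0\,{\rm tr}A$. If $\mathcal D\kappa$ is conserved, the divergence of (6) gives

$$(\Box-d)\,C_\nu=0.\tag{7}$$

Embed AdS as $X\cdot X=-1$ in $\mathbb R^{2,d}$, with $X^{-1}=\cosh\rho\cos t$ and $X^0=\cosh\rho\sin t$. The constant time slices of all Lorentz frames are the totally geodesic slices $\Sigma_p=\{p\cdot X=0\}$, with $p\cdot p=-1$. The function $\psi=p\cdot X$ obeys $\nabla_\mu\nabla_\nu\psi=\psi\,g_{0\mu\nu}$, and we choose its sign so that $\nabla_n\psi=1$ on $\Sigma_p$. Consequently

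$$k=-\frac{\psi}{d-1}\,g_0\tag{8}$$

is pure gauge and satisfies (3). With this $k$, the right side of (5) at $\epsilon=0$ is proportional to $\int_W\psi\,{\rm tr}\,\delta E$. It sees only the trace of Einstein's equations, and no other choice of $k$ repairs this.

**Proposition.** *There is an infinite-dimensional space of metric perturbations which obey the first law at order $1$ on every totally geodesic slice, yet violate the linearized Einstein equations.*

*Proof.* Let $u\ne0$ be transverse and traceless, with compact support in the interior of $M\cap\{t>0\}$, and set $g_\epsilon=g_0+\epsilon u$. The boundary data do not change, so $\Omega_{\rm bdry}=0$ for every $k$. On $\Sigma_p$ we have $\delta V=\frac12\int u(n,n)$. Up to a constant, this is the flux of the current $u^{\mu\nu}\nabla_\nu\psi$, whose divergence is $\psi\,{\rm tr}\,u=0$. Hence $\delta V=0$. However, $\delta E=-\frac12(\Box+2)u$ is nonzero, because a wave equation has no nonzero solution of compact support.

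To construct $u$, use Poincaré coordinates, $g_0=\eta/z^2$, with $\eta$ the flat metric in $(x^0,\vec x,z)$. A traceless tensor $u^{\mu\nu}$ is conserved in AdS exactly when

$$\Theta^{\mu\nu}=z^{-(d+3)}u^{\mu\nu}\tag{9}$$

is conserved in flat space. Let $A^\mu$ be the vector of differential operators with $A^1=\partial_z$, $A^z=-\partial_1$ and all other entries zero. For any bump function $\vartheta$, the tensor

$$\Theta^{\mu\nu}=A^\mu A^\nu\,\partial^2\vartheta-\frac1d\big(\eta^{\mu\nu}\partial^2-\partial^\mu\partial^\nu\big)(A\cdot A)\vartheta$$

is conserved and traceless. Its $00$ component is $1/d$ times the spatial Laplacian of $(\partial_1^2+\partial_z^2)\vartheta$, which vanishes only if $\vartheta=0$. ∎

The same construction works in Euclidean signature, so it also applies to the Euclidean preparation used in [3,4]. The flat Riemannian analogue, that transverse traceless tensors do not change the areas of hyperplanes, was found by Grebnev, Stefanov, Uhlmann and Zhou [12].

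We now turn to Theorem 1. The first task is to show that the first law is not vacuous, by constructing on-shell deformations.

**Lemma 1.** *Let $\Sigma=\{t=f\}$ be a smooth spacelike graph in the vacuum cylinder. Let $S$ be a smooth conserved symmetric tensor on its past $W$, with $S(n,\cdot)=0$ on $\Sigma$. Then $\mathcal L_0\kappa=S$ has a smooth solution on $W$ with $\kappa=\nabla\kappa=0$ on $\Sigma$. The same holds for the linearized scalar equations, with an arbitrary smooth source.*

*Proof.* The wave equation $\mathcal D\kappa=S$ with zero Cauchy data determines a Taylor series for $\kappa$ along $\Sigma$. On $\Sigma$ we have $C=0$. We also have $(\mathcal L_0\kappa)(n,\cdot)=0$ there, because the constraints depend only on the Cauchy data. Contracting (6) with $n$ then gives $\nabla_nC=0$, and (7) shows that the Taylor series of $C$ vanishes. By Borel's lemma we may subtract a smooth field with the series of $\kappa$. We can therefore assume that $S$ vanishes to infinite order at $\Sigma$, and we extend it by zero to the future.

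Next we extend $S$ beyond $B$. The metric $g_0$ is conformal to $-dt^2$ plus a round hemisphere, on which $f$ has Lipschitz constant $L<1$. Extend $f$ to a slightly larger ball $\rho\le\rho'$, keeping $L<1$. Extend $S$ smoothly, keeping it zero for $t\ge f$. To restore conservation, subtract a symmetric tensor $S'$ whose only components are $S'^{\rho i}$ and $S'^{\rho\rho}$, where $i$ labels time and the angles. The equation $\nabla\cdot S'=\nabla\cdot S$ is a triangular system of linear ordinary differential equations in $\rho$: first for $S'^{\rho i}$, and then for $S'^{\rho\rho}$. Solve it with $S'=0$ for $\rho\le\rho_c$. The conserved tensor $S-S'$ vanishes for $t>\hat f$, where

$$\hat f(y)=\max_{\rho_c\le r\le\rho'}f(\pi_ry)$$

and $\pi_r$ is the radial projection onto the ball $\rho\le r$. Each $\pi_r$ is $1$-Lipschitz. So $\hat f$ is $L$-Lipschitz, and it equals $f$ on the original ball.

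Take a point of $W$ with $t\ge f-2\delta$. Its causal future meets $\{t\le\hat f\}$ only within hemisphere distance $2\delta/(1-L)$, and so inside $\rho<\rho'$ when $\delta$ is small. The advanced solution of $\mathcal D\kappa=S-S'$ is thus defined on this strip. It vanishes to the future of $\Sigma$, and it has $C=0$ by (7). Cutting it off below $t=f-\delta$ and subtracting, we are left with a conserved source that vanishes for $t\ge f-\delta$. Since $\partial_t$ is a Killing vector, we may repeat with the same $\delta$. The resulting sum is locally finite and solves the problem. For scalars, omit the steps concerning $C$ and $S'$. ∎

Call $k$ a *vacuum deformation* if it is a new York deformation of $\Phi_0$ with $k_\phi=0$ and $\mathcal L_0k=0$.

**Lemma 2.** *Every maximal graph in the vacuum has a vacuum deformation. If $\mathcal E[\Phi_\epsilon]=O(\epsilon^N)$, then every vacuum deformation for a cut in $\mathcal U$ extends to a smooth family of new York deformations with $\mathcal L_\epsilon k_\epsilon=O(\epsilon^N)$.*

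*Proof.* Take any metric perturbation $k$ obeying (3). By the Bianchi identity and (4), Lemma 1 applies to $S=\mathcal L_0k$, and $k-\kappa$ is a vacuum deformation.

For the second claim, use a smooth family of diffeomorphisms to make $W$ independent of $\epsilon$. Extend the given deformation to any smooth family $k_\epsilon$ obeying (3). Suppose that $\mathcal L_\epsilon k_\epsilon=\epsilon^mS+O(\epsilon^{m+1})$ with $1\le m<N$. The Noether identity says that $\nabla_\mu\mathcal E^{\mu\nu}$, computed with $g_\epsilon$, is a constant multiple of $\mathcal E_\phi\nabla^\nu\phi$. Linearizing it expresses the divergence of $(\mathcal L_\epsilon k_\epsilon)^{\mu\nu}$ through $(\mathcal L_\epsilon k_\epsilon)_\phi\nabla^\nu\phi_\epsilon$ and terms linear in $\mathcal E$. All of these are $O(\epsilon^{m+1})$. Hence the metric part of $S$ is conserved, and by (4) it obeys $S(n,\cdot)=0$ on $\Sigma$. The operator $\mathcal L_0$ does not mix the metric with the scalars, so Lemma 1 solves $\mathcal L_0\kappa=S$. Replacing $k_\epsilon$ by $k_\epsilon-\epsilon^m\kappa$ preserves (3) and increases $m$. ∎

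The whole nonlinear problem now rests on one linear statement, which says that our tests are complete.

**Theorem 2.** *Let $J$ be a smooth conserved symmetric tensor on $M$ which vanishes for $t\le0$. Suppose that*

$$\int_W\sqrt{-g_0}\,J^{\mu\nu}k_{\mu\nu}=0\tag{10}$$

*for every cut in $\mathcal U$ and every vacuum deformation $k$. Then $J=0$.*

*Proof of Theorem 1, given Theorem 2.* Statement (b) implies (a) directly from (5). Conversely, assume (a) and suppose that $E=\epsilon^jJ+O(\epsilon^{j+1})$ with $1\le j\le N$. This is true for $j=1$. The tensor $J$ vanishes for $t\le0$, and it is conserved because $\mathcal E_\phi=0$. Given a vacuum deformation $k$, Lemma 2 extends it to a family with $\mathcal L_\epsilon k_\epsilon=O(\epsilon^j)$. The right side of (5) is then

$$-j\,\epsilon^{j-1}\int_W\sqrt{-g_0}\,J^{\mu\nu}k_{\mu\nu}+O(\epsilon^j).$$

The first law at order $j$ gives (10), so $J=0$, and induction gives (b). In the analytic case, $E_{\mu\nu}$ is at each point an analytic function of $\epsilon$ with vanishing Taylor series. ∎

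There is no circularity in this induction. To test the equations at order $j$, one needs $\delta_Y$ only on the geometry through order $j-1$, where it is already known to be a solution.

The proof of Theorem 2 uses an elementary support lemma, essentially due to Strichartz [13].

**Lemma 3.** *Let $F(\tau,y)$ be smooth on $(\tau_0,\tau_1)\times\mathbb R^m$, and suppose it vanishes for large $|y|$ and for $\tau$ near $\tau_0$. If, for each $\tau$, $\int F(\tau+a\cdot y,y)\,d^my=0$ for all small $a$, then $F=0$.*

*Proof.* Differentiating in $a$ at $a=0$ gives $\partial_\tau^{|\alpha|}\int y^\alpha F\,d^my=0$ for every multi-index $\alpha$. These moments vanish near $\tau_0$, and hence for all $\tau$. Polynomials are dense on compact sets, so $F=0$. ∎

*Proof of Theorem 2.* Suppose $J\ne0$, and shift $t$ so that $t=0$ is the last time up to which $J$ vanishes. We show in four steps that it vanishes slightly longer.

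*Step 1: from $J$ to volumes.* Adding to $k$ a gauge transformation $\nabla_{(\mu}\xi_{\nu)}$, with $\xi=0$ near $\Sigma$, gives another vacuum deformation. So (10) implies $\int_BJ(\nu,\xi)=0$, and thus $J(\nu,\cdot)=0$ on $B$. The extension of $J$ by zero outside $B$ is therefore conserved as a distribution.

Let $\hat M$ be the larger cylinder $\rho\le\rho_c+2$. Choose an open set $\hat{\mathcal U}$ of maximal slices of $\hat M$ that contains $t=0$. If it is small enough, then for all isometries $G$ near the identity and all $\hat\Sigma\in\hat{\mathcal U}$, the slice $G^{-1}\hat\Sigma$ meets $B$ in a cut belonging to $\mathcal U$. Pulling back a vacuum deformation of $\hat\Sigma$ by $G$ and restricting it to $M$ gives a vacuum deformation for that cut. Hence (10) holds on $\hat M$ for the average

$$J_\mu=\int\mu(G)\,G_*J\,dG,$$

where $\mu$ is a smooth bump function on $SO(2,d)$ concentrated near the identity. The group acts transitively, so $J_\mu$ is smooth. It is conserved and supported in $\{\rho\le\rho_c+\frac12,\ t\ge-\eta_\mu\}$, where $\eta_\mu\to0$ as $\mu$ concentrates.

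Fix $\delta>0$ so small that $2\delta<t_f$, the slices of constant $t\in[-\delta,\delta]$ belong to $\hat{\mathcal U}$, and light needs more than time $2\delta$ to travel from $\rho_c+\frac12$ to $\rho_c+1$. Take $\eta_\mu<\delta$. Let $u$ be the retarded solution of $\mathcal Du=J_\mu$ for $t\le\delta$. It is supported in $\{\rho\le\rho_c+1,\ t\ge-\eta_\mu\}$. By (7) it has $C=0$, so $\mathcal L_0u=J_\mu$.

Apply (5) on $\hat M$ to the family $g_0+\epsilon u$ at $\epsilon=0$, with a vacuum deformation supplied by Lemma 2. The boundary form vanishes, and so does the right side, by (10). We obtain

$$\int_{\hat\Sigma}\big({\rm tr}\,u+u(n,n)\big)=0\tag{11}$$

for every $\hat\Sigma\in\hat{\mathcal U}$ contained in $|t|<\delta$.

*Step 2: unbent slices remove the trace.* In the projective coordinates $(y^0,\vec y)=(X^0,\vec X)/X^{-1}$, the slices $\Sigma_p$ are the planes $y^0=\tau+a\cdot\vec y$. Insert (8) into (10), and put $F=X^{-1}\sqrt{-g_0}\,{\rm tr}J_\mu$. This gives

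$$\int_{y^0<\tau+a\cdot\vec y}(y^0-\tau-a\cdot\vec y)\,F\,d^{d+1}y=0$$

for $|\tau|<\tan\delta$ and small $a$. Two $\tau$ derivatives and Lemma 3 show that ${\rm tr}J_\mu=0$ for $t<\delta$. The trace of $\mathcal Du=J_\mu$ then reads $(\Box-2d)\,{\rm tr}\,u=0$, so ${\rm tr}\,u=0$. Since $C=0$, the field $u$ is transverse and traceless.

*Step 3: bending gives the X-ray transform.* Let $D$ and $\Delta$ be the derivative and Laplacian on $\Sigma_p$, and let $v$ solve the Jacobi equation $\Delta v=d\,v$. By the implicit function theorem, there is a family of maximal slices of $\hat M$ through $\Sigma_p$ with initial normal velocity $v$. Along it, $n$ changes at the rate $Dv$ and the volume element is stationary. So the derivative of (11) is

$$\int_{\Sigma_p}\big[v\,(\nabla_nu)(n,n)+2u(n,Dv)\big]=0 .$$

Because $K_{ab}=0$, conservation of $u$ gives $(\nabla_nu)(n,n)=D^aj_a$, where $j_a=u(n,e_a)$. Integrating by parts,

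$$\int_{\Sigma_p}u(n,Dv)=0.\tag{12}$$

Let $p_0$ be the vector defining the slice $t=0$, and take $p$ near $p_0$. Given a geodesic of $\Sigma_p$, represent one of its endpoints by a null vector $b\perp p$, normalized by $b^{-1}=1$. Choose orthonormal spacelike vectors $e_i\perp p,b$, and introduce Poincaré coordinates

$$z=-\frac1{b\cdot X},\qquad x^0=z\,p\cdot X,\qquad x^i=z\,e_i\cdot X .$$

The geodesic is a line $x^0=0$, $\vec x=\text{const}$. The plane $x^0=\tau+a\cdot\vec x$ is the totally geodesic slice defined by $p+\tau b-a^ie_i$.

The allowed $b$ form a compact set, and for $p=p_0$ the coordinate $x^0$ has the sign of $t$. By continuity, there are $\tau_*,\eta_*>0$ and a neighborhood $\mathcal N$ of $p_0$ with the following two properties, for all $p\in\mathcal N$ and all $b$. Inside $\hat M$, the planes $x^0=\tau$ with $|\tau|\le2\tau_*$ belong to $\hat{\mathcal U}$ and lie in $|t|<\delta$. Those with $-2\tau_*\le\tau\le-\tau_*$ lie in $t<-\eta_*$. These choices do not depend on $\mu$, and we take $\eta_\mu<\eta_*$, so that $u$ vanishes on the latter planes.

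On each plane $x^0=\tau+a\cdot\vec x$, the function $v=z^d$ solves the Jacobi equation. We have $Dv=d\,z^{d+1}\partial_z$, the volume element is $z^{-d}$ times the flat one, and $n$ is $z$ times the flat unit normal. In terms of the flat tensor (9), equation (12) therefore says that the vector field

$$Y^\alpha(x)=\int_0^\infty z^{d+1}\,\Theta^{\alpha z}\,dz,\qquad\alpha=0,\dots,d-1,$$

has zero flux through each of these planes, for $|\tau|<2\tau_*$ and small $a$. Differentiating the flux in $\tau$ shows that $\partial_\alpha Y^\alpha$ integrates to zero over each plane. By Lemma 3, $\partial_\alpha Y^\alpha=0$. On the other hand, flat conservation gives

$$\partial_\alpha Y^\alpha=-\int z^{d+1}\partial_z\Theta^{zz}\,dz=(d+1)\int z^d\,\Theta^{zz}\,dz=(d+1)\int u(\dot c,\dot c)\,ds,$$

where $c(s)$ is the geodesic $x=\text{const}$, with $\dot c=z\,\partial_z$ and $ds=dz/z$. We conclude that

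$$\int_cu(\dot c,\dot c)\,ds=0\tag{13}$$

for every geodesic $c$ of every slice $\Sigma_p$ with $p\in\mathcal N$.

*Step 4: from geodesics to curvature.* We use a theorem of Pestov and Sharafutdinov [14]. On a compact, simply connected Riemannian manifold with strictly convex boundary and nonpositive curvature, a smooth symmetric two-tensor whose integrals over all geodesics between boundary points vanish is a Lie derivative of the metric.

Apply this to a large disc in any totally geodesic hyperbolic plane contained in $\Sigma_p$. By (13), the restriction of $u$ to the disc is pure gauge, so the Gauss curvature remains $-1$ to first order. The Gauss equation is quadratic in the second fundamental form. Hence the spacetime sectional curvature along the plane also remains $-1$ to first order.

Now fix a point of $\Sigma_p$, with $p\in\mathcal N$. As the slice tilts about this point, the two-planes tangent to it sweep out an open set of spacetime two-planes. Consider the first variation under $u$ of

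$$R_{\mu\nu\rho\sigma}+g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}.$$

It is an algebraic curvature tensor whose sectional values vanish on this open set. They are polynomial in the spanning vectors, so they vanish identically, and so does the tensor. Contracting gives $J_\mu=\mathcal L_0u=0$ at the point.

The slices $\Sigma_p$ with $p\in\mathcal N$ cover a slab $|t|<\delta'$ which is independent of $\mu$. Letting $\mu$ concentrate at the identity gives $J=0$ for $t<\delta'$, a contradiction. ∎

This completes the proof of Theorem 1. The two kinds of test play distinct roles: unbent slices fix the scalar curvature, and the first response to bending fixes everything else. Varying the boundary of a minimal surface to extract more information is also the strategy behind Riemannian results on recovering a metric from areas [15], and Radon transforms have been used to relate entanglement to the linearized equations [16]. In the present Lorentzian problem only nearly horizontal slices are available, and the existence of a reference state in the past compensates for the missing directions.

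The first nonlinear consequence is backreaction. For a scalar excitation $\phi_\epsilon=\epsilon\phi_1+\dots$ with $g_\epsilon=g_0+\epsilon^2g_2+\dots$, the law at order two is equivalent to $\mathcal L_0g_2=\frac12T^{(2)}[\phi_1]$, where $T^{(2)}$ is the quadratic part of the stress tensor. Higher orders impose every further self-interaction of gravity. The past also need not be empty. If $\Phi_\epsilon$ is any family of solutions for $t\le0$, such as one prepared by a Euclidean path integral, we add to (2) the symplectic product on an initial slice, with its corner term. Equation (5) and the rest of the proof are then unchanged.

Theorem 2 has two further uses. First, the canonical Lorentzian threads of [4,5] are locally conserved when the integrand of (5) vanishes. The theorem shows that matching their total fluxes on bent slices forces this local conservation, which is the step missing from the linearized argument. Second, it applies to any conserved tensor. Suppose the left side of (1) receives the quantum correction $\frac12\int_W\sqrt{-g_0}\,\langle\delta T^{\mu\nu}\rangle k_{\mu\nu}$ proposed in [6], with $\langle\delta T\rangle$ smooth, conserved and zero for $t\le0$. Taking $J=\delta E-\frac12\langle\delta T\rangle$ then gives the linearized semiclassical equations in every dimension $d+1\ge3$.

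Our result has definite limits. It takes the volume as the measure of complexity and assumes the matter equations. It concerns perturbations of the vacuum, and does not treat eternal black hole references or higher-derivative actions. For families that are only smooth in $\epsilon$, it does not exclude a violation smaller than every power of $\epsilon$. Analyticity removes that possibility, but it is a real assumption, which can fail when wavefronts move with $\epsilon$. Within these limits, a spacetime that correctly accounts for the cost of its states on every cut must obey Einstein's equations at every order.

## References

[1] L. Susskind, Fortsch. Phys. 64, 24 (2016); D. Stanford and L. Susskind, Phys. Rev. D 90, 126007 (2014).

[2] A. Belin, A. Lewkowycz and G. Sárosi, Phys. Lett. B 789, 71 (2019); JHEP 03 (2019) 044, arXiv:1811.03097.

[3] J. F. Pedraza, A. Russo, A. Svesko and Z. Weller-Davies, *Computing spacetime*, arXiv:2205.05705.

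[4] J. F. Pedraza, A. Russo, A. Svesko and Z. Weller-Davies, *Lorentzian threads as 'gatelines' and holographic complexity*, arXiv:2105.12735.

[5] J. F. Pedraza, A. Russo, A. Svesko and Z. Weller-Davies, JHEP 02 (2022) 093, arXiv:2106.12585.

[6] R. Carrasco, J. F. Pedraza, A. Svesko and Z. Weller-Davies, *Gravitation from optimized computation: Einstein and beyond*, arXiv:2306.08503.

[7] R. Carrasco and C. Pérez-Pardavila, *From bulk flows to boundary generators and costs*, arXiv:2610.30246.

[8] T. Faulkner, F. M. Haehl, E. Hijano, O. Parrikar, C. Rabideau and M. Van Raamsdonk, *Nonlinear gravity from entanglement in conformal field theories*, arXiv:1705.03026.

[9] A. Lewkowycz and O. Parrikar, JHEP 05 (2018) 147, arXiv:1802.10103.

[10] J. D. Brown and J. W. York, Phys. Rev. D 47, 1407 (1993); G. Hayward, Phys. Rev. D 47, 3275 (1993).

[11] J. Lee and R. M. Wald, J. Math. Phys. 31, 725 (1990).

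[12] H. Grebnev, P. Stefanov, G. Uhlmann and H. Zhou, *The linearized minimal surfaces problem*, arXiv:2606.24682.

[13] R. S. Strichartz, *Radon inversion: variations on a theme*, Amer. Math. Monthly 89, 377 (1982).

[14] L. N. Pestov and V. A. Sharafutdinov, Siberian Math. J. 29, 427 (1988). For surfaces, see also G. P. Paternain, M. Salo and G. Uhlmann, *Tensor tomography on surfaces*, arXiv:1109.0505.

[15] S. Alexakis, T. Balehowsky and A. Nachman, Adv. Math. 366, 107025 (2020); L. Busch, T. Liimatainen, M. Salo and L. Tzou, arXiv:2510.23366; C. Cârstea, M. Lassas, T. Liimatainen and L. Tzou, arXiv:2610.13405.

[16] B. Czech, L. Lamprou, S. McCandlish, B. Mosk and J. Sully, *Equivalent equations of motion for gravity and entropy*, arXiv:1608.06282.
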